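\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Gl}{\mathrm{Glimm}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\kR}{k_{\mathbb{R}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}

\title{The topology of the Glimm space of a C$^{\ast}$-tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For C$^{\ast}$-algebras $A$ and $B$, McConnell showed that $\Delta(G,H)=G\otimes B+A\otimes H$ defines an open bijection of $\Gl(A)\times\Gl(B)$ onto the Glimm space of the minimal tensor product. We determine when $\Delta$ is a homeomorphism, for an arbitrary C$^{\ast}$-norm. Glimm spaces are exactly the $\kR$-spaces, and the Glimm space of a tensor product is the $\kR$-modification of the product of the Glimm spaces. The map $\Delta$ is a homeomorphism for every $B$ if and only if $\Gl(A)$ is locally pseudocompact. It is a homeomorphism whenever $A$ and $B$ are $\sigma$-unital, contrary to an example in the literature. For separable $A$ we give a complete criterion in terms of the two factors separately, and the least density of an algebra $B$ for which continuity can then fail is the bounding number $\fb$. We also treat the quotient topologies and the centre of the multiplier algebra.
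\end{abstract}

This paper concerns the space $\Gl(A)$ of a C$^{\ast}$-algebra $A$, that is, the complete regularisation of the primitive ideal space $\Prim(A)$, and its behaviour under tensor products. By the work of Dauns and Hofmann~\cite{DH}, this space serves as a base over which $A$ decomposes as an algebra of sections, and its bounded continuous functions form the centre $ZM(A)$ of the multiplier algebra. Its points may be regarded as ideals of $A$, the \emph{Glimm ideals}. Given a C$^{\ast}$-norm $\gamma$ on the algebraic tensor product $A\odot B$, we ask when the formula
\begin{equation}\label{e:delta}
\Delta(G,H)=\overline{G\odot B+A\odot H}
\end{equation}
defines a homeomorphism of $\Gl(A)\times\Gl(B)$ onto $\Gl(A\otimes_\gamma B)$.

For the minimal norm $\alpha$ the question was studied by Kaniuth~\cite{Kan}, under Tomiyama's property (F). Building on work of Lazar~\cite{LazT}, McConnell~\cite[Theorems 2.2 and 4.8]{McC} removed this assumption. He identified $\Gl(A\otimes_\alpha B)$ with the complete regularisation of $\Prim(A)\times\Prim(B)$, and proved that $\Delta$ is always an open bijection. He obtained continuity of $\Delta$ for all $B$ in three cases~\cite[Corollary 2.3]{McC}: when $\Prim(A)$ is compact, when $\Prim(A)\to\Gl(A)$ is open, and when $A$ is $\sigma$-unital with $\Gl(A)$ locally compact. In each case $\Gl(A)$ is locally compact. His method rests on Ishii's description~\cite{Ish} of the spaces whose product with every topological space commutes with complete regularisation. It does not give a converse, since the spaces needed as test objects might not be primitive ideal spaces~\cite[Remark 1.10]{McC}.

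We use instead the local compactness of both primitive ideal spaces. After topological preliminaries in \S1, we show in \S2 (Theorem~\ref{t:main}) that for all $A$, $B$ and $\gamma$ the map $\Delta$ is a homeomorphism
\[
\kR\big(\Gl(A)\times\Gl(B)\big)\longrightarrow\Gl(A\otimes_\gamma B).
\]
Here $\kR$ indicates the topology induced by the functions that are continuous on compact sets. Thus the Glimm space of a tensor product depends only on the Glimm spaces of the factors. For unital algebras, independence of the norm goes back to Archbold's theorem on centres~\cite{Arch}.

Lazar and Somerset~\cite{LS} characterised the Glimm spaces of separable C$^{\ast}$-algebras as the Hausdorff quotients of second countable locally compact Hausdorff spaces. In \S3 we show that the Glimm spaces of arbitrary C$^{\ast}$-algebras are exactly the $\kR$-spaces (Theorem~\ref{t:real}). The construction supplies the missing test algebras.

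The main results on continuity are in \S4. We prove that $\Delta$ is a homeomorphism for every $B$ if and only if $\Gl(A)$ is locally pseudocompact (Theorem~\ref{t:allB}). The topological counterpart of this statement is a theorem of Hu\v{s}ek~\cite{Hus}, recently reproved by Gabriyelyan and Reznichenko~\cite{GR}: a completely regular space has a $\kR$-product with every $\kR$-space exactly when it is a locally pseudocompact $\kR$-space. We derive our statement from a finer one, Theorem~\ref{t:test}, which takes account of the size of the other factor. The same theorem shows that $\Delta$ is a homeomorphism for any two $\sigma$-unital algebras, and also when $A$ is separable and $B$ is generated as an ideal by fewer than $\fb$ elements (Theorem~\ref{t:small}). The cardinal $\fb$ plays a similar role for products of sequential fans~\cite{Gru,LLL} and of CW complexes~\cite{BT}. For separable $A$ and arbitrary $B$, Theorem~\ref{t:sep} gives a necessary and sufficient condition on the two factors separately. Theorem~\ref{t:quot} is the analogue of Theorem~\ref{t:allB} for the quotient topologies used by Kaniuth.

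In \S5 we prove that $ZM(A\otimes_\gamma B)=ZM(A)\otimes ZM(B)$ if and only if one of the two Glimm spaces is finite or both are pseudocompact. The examples in \S6 show that the cardinal restrictions in Theorem~\ref{t:small} are optimal, and that local compactness of $\Gl(A)$ is not necessary in Theorem~\ref{t:allB}. We also locate the error in~\cite[Example 6.1]{McC}, which asserts that $\Delta$ is discontinuous for a pair of separable algebras.

Throughout, C$^{\ast}$-algebras are nonzero and ideals are closed and two-sided. We write $\hull(I)$ for the set of primitive ideals containing $I$. An \emph{AF algebra} is the closure of a directed union of finite dimensional C$^{\ast}$-subalgebras, and need not be separable. For a metric space $E$, the \emph{density} $d(E)$ is the least infinite cardinal $\lambda$ such that $E$ has a dense subset of cardinality at most $\lambda$. We let $\ell(A)$ be the least infinite cardinal $\kappa$ such that $A$ is generated as an ideal by at most $\kappa$ elements. Thus $\ell(A)\le d(A)$, and $\ell(A)=\aleph_0$ if $A$ is $\sigma$-unital. The \emph{bounding number} $\fb$ is the least cardinality of a family of functions $\N\to\N$ whose members are not all eventually dominated by one function. It satisfies $\aleph_1\le\fb\le2^{\aleph_0}$.

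\section{The complete regularisation of a product of locally compact spaces}

Completely regular spaces are taken to be Hausdorff, but compact spaces are not. A space is \emph{locally compact} if each point has a base of compact neighbourhoods. Primitive ideal spaces have this property~\cite[3.3.8]{Dix}. As usual, $C(S)$ and $C^b(S)$ denote the continuous and the bounded continuous complex functions on a space $S$.

The \emph{complete regularisation} $\rho S$ is obtained by identifying points of $S$ that are not separated by $C(S)$, and carries the weak topology induced by $C(S)$. Every continuous map from $S$ to a completely regular space factors continuously through the natural surjection $\rho_S:S\to\rho S$; see~\cite[Chapter 3]{GJ}. We write $(\rho S)_q$ for the same set with the quotient topology. This topology is finer, and so is Hausdorff.

A map on a Hausdorff space $X$ is \emph{$k$-continuous} if its restriction to every compact subset is continuous. For completely regular $X$, let $\kR X$ be the set $X$ with the weak topology induced by the $k$-continuous complex functions. A \emph{$\kR$-space} is a completely regular space with $\kR X=X$. Every $k$-continuous map from such a space to a completely regular space is continuous. Similarly, for Hausdorff $X$, a set is open in $kX$ if it meets each compact subset of $X$ in a relatively open set.

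We shall use two standard facts. The first is a consequence of the tube lemma. The second is Whitehead's lemma, which needs no separation axiom with our definition of local compactness~\cite{DK}.
\begin{enumerate}
\item[(T)] For $K$ compact and $T$ arbitrary, a function $f$ on $K\times T$ is continuous if and only if $t\mapsto f(\cdot,t)$ is a norm continuous map of $T$ into $C(K)$.
\item[(W)] The product of a quotient map with the identity map of a locally compact space is a quotient map.
\end{enumerate}

\begin{lemma}\label{l:kR}
Let $(C_i)$ be compact subsets of $S$ whose interiors cover $S$. A function on $\rho S$ which is continuous on each $\rho_S(C_i)$ is continuous. In particular, $\rho S$ is a $\kR$-space when $S$ is locally compact.
\end{lemma}
\begin{proof}
The composition of the function with $\rho_S$ is continuous on each $C_i$, and hence on $S$.
\end{proof}

The next proposition is a non-Hausdorff form of familiar facts on products of quotient maps; compare~\cite{Hus,Oka} and~\cite[\S2]{GR}.

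\begin{proposition}\label{p:prod}
Let $S$ and $T$ be locally compact, and put $X=\rho S$, $Y=\rho T$ and $r=\rho_S\times\rho_T$.
\begin{enumerate}
\item[(i)] The continuous functions on $S\times T$ are exactly the functions $f\circ r$ with $f$ $k$-continuous on $X\times Y$. Hence $r:S\times T\to\kR(X\times Y)$ is the complete regularisation map.
\item[(ii)] The map $r:S\times T\to k(X_q\times Y_q)$ is a quotient map.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $f$ is $k$-continuous, then $f\circ r$ is continuous on a compact neighbourhood of each point, and so is continuous.

Conversely, let $g\in C(S\times T)$. Changing one variable at a time shows that $g$ is constant on the fibres of $r$, so $g=f\circ r$ for some $f$. For compact $C\subseteq S$, the map $t\mapsto g(\cdot,t)|_C$ is norm continuous by (T), and therefore factors continuously through $Y$. Hence $(s,y)\mapsto f(\rho_S(s),y)$ is continuous on $C\times Y$. Since $S$ is locally compact, it is continuous on $S\times Y$. Now let $L\subseteq Y$ be compact. The map $s\mapsto f(\rho_S(s),\cdot)|_L$ is norm continuous, and factors continuously through $X$. By (T), $f$ is continuous on $X\times L$. It follows that $f$ is $k$-continuous.

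(ii) If $O$ is open in $k(X_q\times Y_q)$, then $r^{-1}(O)$ meets each compact set in a relatively open set, and so is open. Conversely, suppose that $r^{-1}(O)$ is open. By (W), the set $\{(s,y):(\rho_S(s),y)\in O\}$ is open in $S\times Y_q$. A compact subset $L$ of $Y_q$ is Hausdorff, hence locally compact. A second application of (W) shows that $O\cap(X\times L)$ is open in $X_q\times L$. Thus $O$ is open in $k(X_q\times Y_q)$.
\end{proof}

For a C$^{\ast}$-algebra $A$ we write $\rho_A:\Prim(A)\to\Gl(A)$ for the complete regularisation map, and $\Gl_q(A)$ for the Glimm space with the quotient topology. A point of $\Gl(A)$ is identified with the intersection $G$ of the primitive ideals in its fibre. The fibre is closed, and so equals $\hull(G)$. The Dauns--Hofmann Theorem~\cite{DH} identifies $ZM(A)$ with $C^b(\Gl(A))$ in such a way that
\begin{equation}\label{e:DH}
za-z(G)a\in G\qquad(z\in C^b(\Gl(A)),\ a\in A,\ G\in\Gl(A)).
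\end{equation}

\section{The Glimm space of a tensor product of C$^{\ast}$-algebras}

In this section we identify the Glimm space of $D=A\otimes_\gamma B$, where $\gamma$ is any C$^{\ast}$-norm. For proper ideals $I\subseteq A$ and $J\subseteq B$, let $\Phi(I,J)$ be the kernel of the composition
\[
D\longrightarrow A\otimes_\alpha B\longrightarrow(A/I)\otimes_\alpha(B/J).
\]
The map $\Phi$ preserves inclusions, and sends $\Prim(A)\times\Prim(B)$ continuously into $\Prim(D)$. For $\gamma=\alpha$ see~\cite[lemme 16]{Wul} and~\cite[Proposition 2.1]{McC}. The general case follows because $A\otimes_\alpha B$ is a quotient of $D$. For $M\in\Prim(D)$ put
\[
M^A=\{a\in A:a\otimes B\subseteq M\},\qquad M^B=\{b\in B:A\otimes b\subseteq M\},
\]
and $\Gamma(M)=\hull(M^A)\times\hull(M^B)$. If $M=\Phi(P,Q)$ then $M^A=P$ and $M^B=Q$, so $(P,Q)\in\Gamma(M)$.

These maps are the ones used for the minimal norm in~\cite{LazT} and~\cite[\S4]{McC}. We check that the properties we need hold for every norm.

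\begin{lemma}\label{l:prim}
Let $M\in\Prim(D)$.
\begin{enumerate}
\item[(i)] For ideals $I\subseteq A$ and $J\subseteq B$, we have $I\odot J\subseteq M$ if and only if $I\subseteq M^A$ or $J\subseteq M^B$.
\item[(ii)] $M\subseteq\Phi(P,Q)$ for every $(P,Q)\in\Gamma(M)$.
\item[(iii)] The set $\Gamma(M)$ is nonempty, and $\rho_A\times\rho_B$ is constant on it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be an irreducible representation with kernel $M$. There are commuting nondegenerate representations $\pi_A$, $\pi_B$ with $\pi(a\otimes b)=\pi_A(a)\pi_B(b)$~\cite[IV.4.1]{Tak}. Their kernels are $M^A$ and $M^B$. The centres of $\pi_A(A)''$ and $\pi_B(B)''$ commute with $\pi(D)$, so both algebras are factors. For a factor $R$, multiplication is injective on $R\odot R'$~\cite[IV.4.20]{Tak}. Hence $\pi$ induces a faithful representation of $(A/M^A)\odot(B/M^B)$, which gives (i).

The C$^{\ast}$-norm defined by this representation dominates the spatial norm, by Takesaki's theorem~\cite[IV.4.19]{Tak}. Thus $\|c+\Phi(M^A,M^B)\|\le\|\pi(c)\|$ for $c\in A\odot B$, and by continuity for $c\in D$. So $M\subseteq\Phi(M^A,M^B)$, and (ii) follows.

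As the kernel of a factor representation, $M^A$ is a proper prime ideal. Therefore $\hull(M^A)$ is nonempty, and any two of its nonempty relatively open subsets meet. Since $\Gl(A)$ is Hausdorff, $\rho_A$ is constant on $\hull(M^A)$. The same applies to $B$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be C$^{\ast}$-algebras and let $\gamma$ be a C$^{\ast}$-norm on $A\odot B$. Then \eqref{e:delta} defines homeomorphisms
\begin{align*}
\Delta&:\kR\big(\Gl(A)\times\Gl(B)\big)\longrightarrow\Gl(A\otimes_\gamma B),\\
\Delta&:k\big(\Gl_q(A)\times\Gl_q(B)\big)\longrightarrow\Gl_q(A\otimes_\gamma B).
\end{align*}
\end{theorem}
\begin{proof}
Put $X=\Gl(A)$, $Y=\Gl(B)$ and $r=\rho_A\times\rho_B$. For $M\in\Prim(D)$ let $\theta(M)$ be the value of $r$ on $\Gamma(M)$. Then $\theta\circ\Phi=r$.

Suppose that $O\subseteq X\times Y$ and that $r^{-1}(O)$ is open. Write $r^{-1}(O)$ as a union of rectangles
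\[
\{P:P\not\supseteq I_j\}\times\{Q:Q\not\supseteq J_j\},
\]
where $I_j$ and $J_j$ are ideals. We have $\theta(M)\in O$ if and only if $\Gamma(M)$ meets one of these rectangles, that is, $I_j\not\subseteq M^A$ and $J_j\not\subseteq M^B$ for some $j$. By Lemma~\ref{l:prim}(i) this means that $I_j\odot J_j\not\subseteq M$ for some $j$, which is an open condition on $M$. So $\theta$ is continuous into $k(X_q\times Y_q)$, and also into $\kR(X\times Y)$.

By the universal property and Proposition~\ref{p:prod}(i), there are continuous maps
\[
\psi:\Gl(D)\to\kR(X\times Y),\qquad\delta:\kR(X\times Y)\to\Gl(D)
\]
with $\psi\circ\rho_D=\theta$ and $\delta\circ r=\rho_D\circ\Phi$. These identities and Proposition~\ref{p:prod}(ii) show that $\psi$ and $\delta$ are also continuous as maps between $\Gl_q(D)$ and $k(X_q\times Y_q)$.

Since $\psi\circ\delta\circ r=\theta\circ\Phi=r$, the map $\psi\circ\delta$ is the identity. Given $M\in\Prim(D)$, choose $(P,Q)\in\Gamma(M)$. By Lemma~\ref{l:prim}(ii), $\Phi(P,Q)$ lies in the closure of $\{M\}$. Hence
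\[
(\delta\circ\psi)(\rho_D(M))=\delta(r(P,Q))=\rho_D(\Phi(P,Q))=\rho_D(M),
\]
and $\delta=\psi^{-1}$.

Finally, $\theta(M)=(G,H)$ if and only if $\Gamma(M)\subseteq\hull(G)\times\hull(H)$. This says that $G\subseteq M^A$ and $H\subseteq M^B$, or equivalently that $\Delta(G,H)\subseteq M$. The fibre of $\rho_D$ over $\delta(G,H)$ is therefore $\hull(\Delta(G,H))$, and so $\delta=\Delta$.
\end{proof}

From now on $\Delta_{A,B}$ denotes $\Delta$ regarded as a map from $\Gl(A)\times\Gl(B)$, with the product topology, to $\Gl(A\otimes_\gamma B)$. By the next corollary, whether it is a homeomorphism does not depend on $\gamma$ or on the order of $A$ and $B$.

\begin{corollary}\label{c:pair}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_{A,B}$ is a homeomorphism,
\item[(ii)] $\Gl(A\otimes_\gamma B)$ and $\Gl(A)\times\Gl(B)$ are homeomorphic,
\item[(iii)] $\Gl(A)\times\Gl(B)$ is a $\kR$-space.
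\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). Lemma~\ref{l:kR} shows that (ii) implies (iii), and Theorem~\ref{t:main} that (iii) implies (i).
\end{proof}

\section{C$^{\ast}$-algebras with prescribed Glimm space}

A closed subset of the spectrum of a commutative algebra can be collapsed in the Glimm space by adjoining a copy of the compact operators. This device occurs in Somerset's example in~\cite[Appendix]{LazQ}, which is reproduced in~\cite[Example 6.2]{McC}. We apply it to all the fibres of a map at once.

\begin{lemma}\label{l:glue}
Let $\Omega$ be a nonempty totally disconnected locally compact Hausdorff space and $q:\Omega\to X$ a surjection onto a set. There are a postliminal AF algebra $B$ and a surjection $p:\Prim(B)\to X$ such that
\begin{enumerate}
\item[(i)] each fibre of $p$ lies in the closure of one of its points,
\item[(ii)] for $F\subseteq X$, the set $p^{-1}(F)$ is closed if and only if $q^{-1}(F)$ is closed,
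\item[(iii)] $B$ contains a copy of $C_0(\Omega)$ whose approximate units are approximate units for $B$, and $d(B)\le\max(|\Omega|,d(C_0(\Omega)))$.
\end{enumerate}
Consequently the continuous functions on $\Prim(B)$ are exactly the functions $f\circ p$ for which $f\circ q$ is continuous.
\end{lemma}
\begin{proof}
Let $\cH_x=\ell^2(q^{-1}(x)\times\N)$ and $\cH=\bigoplus_x\cH_x=\ell^2(\Omega\times\N)$. Let $\pi$ be the representation of $C_0(\Omega)$ on $\cH$ by multiplication in the first variable. Let $J\subseteq K(\cH)$ be the $c_0$-direct sum of the algebras $K(\cH_x)$ of compact operators, and set
\[
B=\pi(C_0(\Omega))+J.
\]
This is a C$^{\ast}$-algebra with ideal $J$. As $\pi$ has infinite multiplicity, $B/J\cong C_0(\Omega)$. So $B$ is postliminal. Assertion (iii) holds because $\pi$ is nondegenerate and $J\subseteq K(\cH)$.

If $C$ is a finite dimensional C$^{\ast}$-subalgebra of $C_0(\Omega)$ and $e$ is the projection onto the span of finitely many standard basis vectors, then $\pi(C)+eJe$ is a finite dimensional C$^{\ast}$-algebra. These algebras form a directed family with dense union, so $B$ is AF.

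Up to equivalence, the irreducible representations of $B$ are the restrictions $\sigma_x$ to $\cH_x$, for $x\in X$, and the characters $\chi_\omega$ of $B/J$, for $\omega\in\Omega$. Their kernels are distinct. Put $p(\ker\sigma_x)=x$ and $p(\ker\chi_\omega)=q(\omega)$. If $\sigma_x(\pi(f)+j)=0$ with $j\in J$, then $\pi(f)|_{\cH_x}$ is compact, and so $f$ vanishes on $q^{-1}(x)$. Thus $\ker\sigma_x\subseteq\ker\chi_\omega$ whenever $q(\omega)=x$, proving (i).

The map $\omega\mapsto\ker\chi_\omega$ is continuous, which gives one direction of (ii). For the other, suppose that $q^{-1}(F)$ is closed and let $I=\bigcap_{x\in F}\ker\sigma_x$. The inclusions just proved give $p^{-1}(F)\subseteq\hull(I)$. If $x\notin F$ then $K(\cH_x)\subseteq I$, so $\sigma_x(I)\ne0$. If $q(\omega)\notin F$, choose $f\in C_0(\Omega)$ vanishing on $q^{-1}(F)$ with $f(\omega)=1$. Then $\pi(f)\in I$, so $\chi_\omega(I)\ne0$. Hence $p^{-1}(F)=\hull(I)$ is closed.

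By (i), continuous functions on $\Prim(B)$ factor through $p$. The last assertion now follows from (ii).
\end{proof}

\begin{theorem}\label{t:real}
For a nonempty topological space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is homeomorphic to the Glimm space of a C$^{\ast}$-algebra,
\item[(ii)] $X$ is homeomorphic to the Glimm space of a postliminal AF algebra,
\item[(iii)] $X$ is a $\kR$-space.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:kR} we need only show that (iii) implies (ii). Each nonempty compact $K\subseteq X$ is a continuous image, and hence a quotient, of the totally disconnected compact space $\beta K_d$, where $K_d$ is $K$ with the discrete topology. Let $\Omega$ be the disjoint union of these spaces and $q:\Omega\to X$ the resulting surjection. Then $f\circ q$ is continuous if and only if $f$ is $k$-continuous, that is, continuous. So the map $p$ of Lemma~\ref{l:glue} is the complete regularisation map of $\Prim(B)$.
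\end{proof}

Thus, for unrestricted pairs of C$^{\ast}$-algebras, the problem of continuity of $\Delta_{A,B}$ is the same as the problem of whether a product of two $\kR$-spaces is a $\kR$-space.

Our test algebras come from wedges. Given compact Hausdorff spaces $K_i$ with base points, their \emph{wedge} $W$ is the quotient of their disjoint union obtained by identifying the base points to a point $\ast$. Continuous functions on the $K_i$ that agree at $\ast$ combine to a continuous function on $W$, and it follows that $W$ is completely regular. A subset of $W\setminus\{\ast\}$ with at most one point in each $K_i$ is closed and discrete. Hence every compact subset of $W$ lies in a finite union of the $K_i$. If the $K_i$ are totally disconnected, then Lemma~\ref{l:glue}, applied to their disjoint union, gives a postliminal AF algebra $A_W$ with
\[
\Gl(A_W)=\Gl_q(A_W)=W.
\]

For infinite cardinals $\kappa$ and $\lambda$, let $W_{\kappa,\lambda}$ be the wedge of $\kappa$ copies of the one-point compactification of a discrete space of cardinality $\lambda$, each based at infinity. As a set it is $(\kappa\times\lambda)\cup\{\ast\}$. A set containing $\ast$ is open when it omits only finitely many points of each copy. Write $A_{\kappa,\lambda}$ for the corresponding algebra. By Lemma~\ref{l:glue}(iii),
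\begin{equation}\label{e:size}
\ell(A_{\kappa,\lambda})\le\kappa,\qquad d(A_{\kappa,\lambda})\le\max(\kappa,\lambda),
\end{equation}
and $A_{\aleph_0,\lambda}$ is $\sigma$-unital.

\section{Continuity of $\Delta$}

We now look for conditions on the individual factors that decide whether $\Delta_{A,B}$ is a homeomorphism. We first record how the size of an algebra controls its Glimm space.

\begin{lemma}\label{l:cover}
The space $X=\Gl(A)$ is covered by a family of at most $\ell(A)$ compact sets $K_i$ such that
\begin{enumerate}
\item[(i)] a function on $X$ which is continuous on each $K_i$ is continuous,
\item[(ii)] for any $B$, a function on $X\times\Gl(B)$ which is continuous on each $K_i\times\Gl(B)$ is $k$-continuous,
\item[(iii)] $d(C(K_i))\le d(A)$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ range over a set of at most $\ell(A)$ elements generating $A$ as an ideal, and let $n\in\N$. The sets $C_{a,n}=\{P\in\Prim(A):\|a+P\|\ge1/n\}$ are compact, and their interiors cover $\Prim(A)$~\cite[3.3.2 and 3.3.7]{Dix}. Take for the $K_i$ the nonempty sets $\rho_A(C_{a,n})$. Then (i) follows from Lemma~\ref{l:kR}. A function as in (ii) lifts to a continuous function on $\Prim(A)\times\Prim(B)$, so Proposition~\ref{p:prod}(i) applies.

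If $K=\rho_A(C_{a,n})$, then \eqref{e:DH} gives $\sup_K|z|\le n\|za\|$ for $z\in C^b(X)$. So $za\mapsto z|_K$ is a well-defined bounded linear map from a subspace of $A$ to $C(K)$. It is onto, by Tietze's theorem in $\beta X$. This proves (iii).
\end{proof}

\begin{definition}
Let $\kappa$ and $\lambda$ be infinite cardinals. A completely regular space $Y$ is \emph{locally $(\kappa,\lambda)$-bounded} if the following holds. Given $y_0\in Y$ and at most $\kappa$ continuous maps $F_i:Y\to E_i$ into metric spaces of density at most $\lambda$, there is a neighbourhood $V$ of $y_0$ such that every $F_i(V)$ is totally bounded.
\end{definition}

A completely regular space is \emph{pseudocompact} if it carries no unbounded continuous function, and \emph{locally pseudocompact} if each point has a pseudocompact neighbourhood.

\begin{lemma}\label{l:bounded}
Let $Y$ be completely regular.
\begin{enumerate}
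\item[(i)] $Y$ is locally $(\kappa,\kappa)$-bounded for every $\kappa$ if and only if it is locally pseudocompact.
\item[(ii)] $Y$ is locally $(\aleph_0,\aleph_0)$-bounded if and only if it satisfies the following condition:
\begin{enumerate}
\item[$(\mathrm{B})$] for every sequence $(g_n)$ in $C(Y)$, each point of $Y$ has a neighbourhood $V$ with $\sup_V|g_n|<\infty$ for all $n$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The continuous image of a pseudocompact space in a metric space is compact, which gives one direction. For the other, apply the definition to the family $C(Y)$. Each point then has an open neighbourhood $V$ on which every member of $C(Y)$ is bounded. Suppose that $g\in C(\overline V)$ is unbounded. The open sets $V_n=\{y\in V:|g(y)|>n\}$ are nonempty and form a locally finite family in $Y$. Choose $h_n\ge0$ in $C(Y)$, vanishing off $V_n$ and taking the value $n$. Then $\sum h_n$ is continuous and unbounded on $V$, a contradiction. So $\overline V$ is pseudocompact.

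(ii) Condition (B) is clearly necessary. Conversely, let $F_i:Y\to E_i$ be a sequence of continuous maps into separable metric spaces. For each $i$ and $n$, choose a locally finite partition of unity $(u_{i,n,j})_{j\in\N}$ on $E_i$ with supports of diameter at most $1/n$. Put $g_{i,n}=\sum_j j\,u_{i,n,j}\circ F_i$. If $g_{i,n}\le m$ on $V$, with $m\in\N$, then $F_i(V)$ is covered by the supports of $u_{i,n,1},\dots,u_{i,n,m}$. It therefore suffices to apply (B) to the functions $g_{i,n}$.
\end{proof}

\begin{theorem}\label{t:test}
Let $B$ be a C$^{\ast}$-algebra and let $\kappa\le\lambda$ be infinite cardinals. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_{A,B}$ is a homeomorphism for every $A$ with $\ell(A)\le\kappa$ and $d(A)\le\lambda$,
\item[(ii)] $\Delta_{A,B}$ is a homeomorphism for $A=A_{\kappa,\lambda}$,
\item[(iii)] $\Gl(B)$ is locally $(\kappa,\lambda)$-bounded.
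\end{enumerate}
\end{theorem}
\begin{proof}
Put $Y=\Gl(B)$. By \eqref{e:size}, (i) implies (ii).

Assume (ii). Let $y_0\in Y$, and let $F_i:Y\to E_i$, $i<\kappa$, be continuous maps with $d(E_i)\le\lambda$. For each $i$ and each $n\in\N$, choose continuous functions $g_{i,n,\xi}:E_i\to[0,1]$, $\xi<\lambda$, whose supports form a locally finite family of sets of diameter at most $1/n$, and such that $\max_\xi g_{i,n,\xi}=1$ everywhere. To obtain them, divide the members of a suitable partition of unity by their pointwise maximum. Local finiteness ensures that at most $\lambda$ of them are nonzero, and we add zero functions if necessary.

Index the copies making up $W=W_{\kappa,\lambda}$ by the pairs $(i,n)$, and define $f$ on $W\times Y$ by
\[
f\big((i,n,\xi),y\big)=g_{i,n,\xi}(F_i(y)),\qquad f(\ast,y)=0.
\]
By local finiteness, $f$ is continuous on the product of each copy with $Y$. Hence $f$ is $k$-continuous, and by Corollary~\ref{c:pair} it is continuous. So $f<1$ on some neighbourhood $U\times V$ of $(\ast,y_0)$. For fixed $(i,n)$, the set $U$ contains $(i,n,\xi)$ for all but finitely many $\xi$. Thus $F_i(V)$ meets only finitely many of the sets $g_{i,n,\xi}^{-1}(1)$. These sets cover $E_i$ and have diameter at most $1/n$. As $n$ is arbitrary, $F_i(V)$ is totally bounded, and (iii) holds.

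Assume (iii). Let $A$ be as in (i), put $X=\Gl(A)$, and take $(K_i)$ from Lemma~\ref{l:cover}. Let $f$ be $k$-continuous on $X\times Y$, and fix a point $(x_0,y_0)$. By (T) the maps
\[
F_i:Y\to C(K_i),\qquad F_i(y)=f(\cdot,y)|_{K_i},
\]
are $k$-continuous. They are continuous because $Y$ is a $\kR$-space. Choose a neighbourhood $V$ of $y_0$ such that every $F_i(V)$ is totally bounded. The functions $f(\cdot,y)$, $y\in V$, are then uniformly bounded and equicontinuous on each $K_i$. It follows that
\[
h(x)=\sup_{y\in V}|f(x,y)-f(x_0,y)|
\]
is finite everywhere and continuous on each $K_i$. So $h$ is continuous on $X$, and $h(x_0)=0$. The function $f(x_0,\cdot)$ is also continuous, and
\[
|f(x,y)-f(x_0,y_0)|\le h(x)+|f(x_0,y)-f(x_0,y_0)|\qquad(x\in X,\ y\in V).
\]
Hence $f$ is continuous at $(x_0,y_0)$. Corollary~\ref{c:pair} now gives (i).
\end{proof}

\begin{theorem}\label{t:allB}
For a C$^{\ast}$-algebra $A$ the following are equivalent:
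\begin{enumerate}
\item[(i)] $\Delta_{A,B}$ is a homeomorphism for every C$^{\ast}$-algebra $B$,
\item[(ii)] $\Delta_{A,B}$ is a homeomorphism for every postliminal AF algebra $B$,
\item[(iii)] $\Gl(A)$ is locally pseudocompact.
\end{enumerate}
If $A$ is $\sigma$-unital, these hold if and only if $\Gl(A)$ is locally compact.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:test} for every $\kappa=\lambda$, with the roles of $A$ and $B$ exchanged, and use Lemma~\ref{l:bounded}(i). If $A$ is $\sigma$-unital then $\Gl(A)$ is $\sigma$-compact. The closure of a pseudocompact subset is then pseudocompact and Lindel\"of, hence compact.
\end{proof}

When both algebras are small, no hypothesis on their Glimm spaces is needed. Part (i) below corresponds to the classical fact that a product of two $k_\omega$-spaces is a $k_\omega$-space. Part (ii) is an analogue of Brooke-Taylor's theorem~\cite{BT} that the product of a countable CW complex with one having fewer than $\fb$ cells is a CW complex.

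\begin{theorem}\label{t:small}
The map $\Delta_{A,B}$ is a homeomorphism in each of the following cases:
\begin{enumerate}
\item[(i)] $\ell(A)=\ell(B)=\aleph_0$, and in particular when $A$ and $B$ are $\sigma$-unital,
\item[(ii)] $A$ is separable and $\ell(B)<\fb$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:test} we must show that $Y=\Gl(B)$ is locally $(\aleph_0,\lambda)$-bounded, for every $\lambda$ in case (i) and for $\lambda=\aleph_0$ in case (ii). A countable product of metric spaces has a compatible metric for which the projections are uniformly continuous. So it suffices to consider a single continuous map $F:Y\to E$ into a metric space, with $E$ separable in case (ii).

Let $(L_\xi)$ be the compact sets given by Lemma~\ref{l:cover} for $B$. We claim that there are nonempty finite sets $N_n\subseteq E$ such that, for each $\xi$,
\begin{equation}\label{e:nets}
\sup_{y\in L_\xi}\dist(F(y),N_n)\le1/n\quad\text{for all but finitely many }n.
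\end{equation}
In case (i), list the sets as $L_1,L_2,\dots$ and let $N_n$ be a finite $1/n$-net for $F(L_1\cup\dots\cup L_n)$. In case (ii), let $(e_j)$ be a dense sequence in $E$. By compactness there are $\varphi_\xi(n)\in\N$ such that every point of $F(L_\xi)$ is within $1/n$ of $\{e_j:j\le\varphi_\xi(n)\}$. There are fewer than $\fb$ functions $\varphi_\xi$, so one function $\varphi$ eventually dominates each of them. Take $N_n=\{e_j:j\le\varphi(n)\}$. This proves the claim.

Now put
\[
h(y)=\sum_{n=1}^\infty\max\big(0,\ n\,\dist(F(y),N_n)-1\big).
\]
By \eqref{e:nets}, all but finitely many terms vanish identically on any given $L_\xi$. So $h$ is finite, and is continuous by Lemma~\ref{l:cover}(i). Given $y_0\in Y$, choose $c>h(y_0)$ and let $V=\{y:h(y)<c\}$. For $y\in V$ and all $n$ we have $\dist(F(y),N_n)<(c+1)/n$. Hence $F(V)$ is totally bounded.
\end{proof}

If one factor is separable, we can decide every pair.

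\begin{theorem}\label{t:sep}
Let $A$ be separable and $B$ arbitrary. Then $\Delta_{A,B}$ is a homeomorphism if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Gl(A)$ is locally compact,
\item[(ii)] $\Gl(B)$ satisfies condition $(\mathrm{B})$ of Lemma~\ref{l:bounded}.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) is sufficient by Theorem~\ref{t:allB}. Condition (ii) is sufficient by Theorem~\ref{t:test} and Lemma~\ref{l:bounded}(ii).

Suppose that $\Delta_{A,B}$ is a homeomorphism and that $x_0\in X=\Gl(A)$ has no compact neighbourhood. List the sets of Lemma~\ref{l:cover} as $K_1,K_2,\dots$. The space $X$ is a continuous image of the second countable space $\Prim(A)$, so all its subspaces are Lindel\"of. Every open subset of $X$ is therefore a countable union of cozero sets, and so is a cozero set. Choose $u_n\ge0$ in $C(X)$ with zero set $K_1\cup\dots\cup K_n$.

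Let $Y=\Gl(B)$, let $y_0\in Y$, and let $(g_n)$ be a sequence in $C(Y)$. Define
\[
f(x,y)=\sum_{n=1}^\infty u_n(x)|g_n(y)|.
\]
On $K_m\times Y$ the terms with $n\ge m$ vanish. By Lemma~\ref{l:cover}(ii) and Corollary~\ref{c:pair}, $f$ is continuous. Thus $f$ is bounded by a constant $c$ on a neighbourhood $U\times V$ of $(x_0,y_0)$. Since $U$ lies in no compact set, for each $n$ there is $x_n\in U$ with $u_n(x_n)>0$. Then $|g_n|\le c/u_n(x_n)$ on $V$, which proves (ii).
\end{proof}

For the quotient topologies and the minimal norm, McConnell~\cite[Theorem 4.11]{McC} showed that $\Delta$ is a homeomorphism when $\rho_A$ and $\rho_B$ are both open. Here the exact condition for all $B$ is local compactness. The proof of necessity adapts the arguments of Michael~\cite{Mic} and of Day and Kelly~\cite{DK} to our test algebras. We give the details because $\Gl_q(A)$ is not assumed to be regular.

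\begin{theorem}\label{t:quot}
The map $\Delta:\Gl_q(A)\times\Gl_q(B)\to\Gl_q(A\otimes_\gamma B)$ is a homeomorphism for every $B$ if and only if $\Gl_q(A)$ is locally compact. The choice of the norms $\gamma$ is immaterial.
\end{theorem}
\begin{proof}
Write $X=\Gl_q(A)$ and $Y=\Gl_q(B)$. By Theorem~\ref{t:main}, the map is a homeomorphism exactly when $k(X\times Y)=X\times Y$. If $X$ is locally compact, then both maps in
\[
\Prim(A)\times\Prim(B)\longrightarrow X\times\Prim(B)\longrightarrow X\times Y
\]
are quotient maps by (W). The required equality follows from Proposition~\ref{p:prod}(ii).

Conversely, assume the equality for every $B$. Let $N$ be an open neighbourhood of a point $x_0\in X$. We claim that $x_0$ has an open neighbourhood $N'$ such that every family $\cU$ of open sets with union $N$ has a finite subfamily covering $N'$.

For each such $\cU$ let $K_\cU=\{0,1\}^\cU$, based at the constant function $1$. Let $W$ be the wedge of all these spaces, and take $B=A_W$. The set
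\[
O_\cU=\{(x,s)\in X\times K_\cU:x\in U\text{ and }s(U)=1\text{ for some }U\in\cU\}
\]
is open in $X\times K_\cU$, and its slice over $\ast$ is $N$. So $O=\bigcup_\cU O_\cU$ meets $X\times K_\cU$ in $O_\cU$, and is open in $k(X\times W)=X\times W$. Choose an open rectangle $N'\times V\subseteq O$ containing $(x_0,\ast)$. For each $\cU$, the set $V\cap K_\cU$ contains the indicator function of a finite subfamily of $\cU$. That subfamily covers $N'$, which proves the claim.

If $x\notin N$, then $N$ is the union of its open subsets whose closures miss $x$, since $X$ is Hausdorff. The claim gives $x\notin\overline{N'}$. So $\overline{N'}\subseteq N$, and $X$ is regular.

Now take $N=X$, and let $\mathcal V$ be a cover of $\overline{N'}$ by open subsets of $X$. By regularity, $X$ is the union of the open sets whose closures either miss $\overline{N'}$ or lie in a member of $\mathcal V$. Finitely many of these cover $N'$, and their closures cover $\overline{N'}$. Hence $\mathcal V$ has a finite subcover, and $\overline{N'}$ is a compact neighbourhood of $x_0$.
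\end{proof}

\section{The central multipliers of $A\otimes_\gamma B$}

Put $X=\Gl(A)$ and $Y=\Gl(B)$. By Theorem~\ref{t:main} and the Dauns--Hofmann Theorem, $ZM(A\otimes_\gamma B)$ is the algebra of bounded $k$-continuous functions on $X\times Y$. In particular it is independent of $\gamma$.

Let $z\in C^b(X)$ and $w\in C^b(Y)$, and let $m$ be the multiplier corresponding to $(x,y)\mapsto z(x)w(y)$. By \eqref{e:DH}, the element $m(a\otimes b)-za\otimes wb$ lies in every $\Delta(G,H)$, and so is zero. Thus the natural inclusion of $ZM(A)\otimes ZM(B)=C(\beta X\times\beta Y)$ in $ZM(A\otimes_\gamma B)$ is given by restriction of functions to $X\times Y$.

For $\gamma=\alpha$ and infinite $X$ and $Y$, McConnell~\cite[Theorem 3.6]{McC} showed that this inclusion is onto exactly when $\Delta_{A,B}$ is a homeomorphism and $X\times Y$ is pseudocompact. We show that the first condition is redundant and that the second can be checked on the factors. As in~\cite{McC}, we use Glicksberg's theorem~\cite{Gli}: for infinite completely regular $X$ and $Y$, every member of $C^b(X\times Y)$ extends continuously to $\beta X\times\beta Y$ if and only if $X\times Y$ is pseudocompact.

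\begin{theorem}\label{t:zm}
For any C$^{\ast}$-norm $\gamma$, the equality $ZM(A\otimes_\gamma B)=ZM(A)\otimes ZM(B)$ holds if and only if one of $\Gl(A)$, $\Gl(B)$ is finite or both are pseudocompact.
\end{theorem}
\begin{proof}
The equality means that every bounded $k$-continuous function on $X\times Y$ extends continuously to $\beta X\times\beta Y$. This is clear if one of the spaces is finite, since the other is a $\kR$-space. Suppose that both are infinite. If the equality holds, then $X\times Y$ is pseudocompact by Glicksberg's theorem, and hence so are $X$ and $Y$.

Conversely, let $X$ and $Y$ be pseudocompact. By Theorem~\ref{t:allB}, every $k$-continuous function on $X\times Y$ is continuous. It remains to check that $X\times Y$ is pseudocompact, which follows by a standard argument. Let $f\in C(X\times Y)$. For compact $K\subseteq X$, the set $\{f(\cdot,y)|_K:y\in Y\}$ is a continuous image of $Y$ in $C(K)$, and so is compact. Hence $x\mapsto\sup_y|f(x,y)|$ is finite and $k$-continuous on $X$. It is therefore continuous, and so bounded.
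\end{proof}

\section{Examples}

Theorem~\ref{t:small}(i) contradicts~\cite[Example 6.1]{McC}. We begin by explaining the discrepancy and giving a replacement.

\begin{example}\label{e:rational}
Let $A$ be the separable algebra of~\cite[III, Example 9.2]{DH}, whose Glimm space is not locally compact. It is claimed in~\cite[Example 6.1]{McC} that $\Delta_{A,A}$ is not a homeomorphism. The argument uses the functions
\[
f_{m,n}(x,y)=\max(1-mnx,\,1-mny,\,0)\qquad(x,y\in[0,1]),
\]
and takes the cozero set of $f_{m,n}$ to be the square $[0,\frac1{mn})^2$. From this it concludes that there are no positive numbers $\delta_m$, $\varepsilon_n$ with $f_{m,n}>0$ on $[0,\delta_m)\times[0,\varepsilon_n)$ for all $m$ and $n$. In fact the cozero set is $\{(x,y):\min(x,y)<\frac1{mn}\}$, and $\delta_m=m^{-2}$, $\varepsilon_n=n^{-2}$ have this property.

A valid example with the same $A$ is obtained by choosing $B$ with $\Gl(B)=\Q$, using Theorem~\ref{t:real}. If $(t_n)$ is a sequence of irrationals tending to $0$, then the functions $g_n(y)=|y-t_n|^{-1}$ show that $\Q$ fails condition (B) at $0$. By Theorem~\ref{t:sep} and Corollary~\ref{c:pair}, $\Gl(A\otimes_\alpha B)$ is not homeomorphic to $\Gl(A)\times\Gl(B)$.
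\end{example}

The next example answers the question raised in~\cite[Remark 1.10]{McC} in the negative.

\begin{example}
The space $X=[0,\omega_1)^{\N}$ is completely regular, first countable and sequentially compact. So it is a pseudocompact $\kR$-space, and $X=\Gl(A)$ for some $A$. By Theorem~\ref{t:allB}, $\Delta_{A,B}$ is a homeomorphism for every $B$. However, no point of $X$ has a compact neighbourhood, since every nonempty open set projects onto $[0,\omega_1)$ in some coordinate.

By~\cite[Theorem 1.6 and Lemma 1.8]{McC}, there is a space $T$ for which the natural bijection $\rho(\Prim(A)\times T)\to X\times\rho T$ is not a homeomorphism. No such $T$ is a primitive ideal space. Note also that $\Gl_q(A)$ is not locally compact, for otherwise it would be completely regular and hence equal to $X$. So Theorems~\ref{t:allB} and~\ref{t:quot} describe different classes of algebras.
\end{example}

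We turn to the sharpness of Theorem~\ref{t:small}. The first example rests on the known behaviour of products of sequential fans~\cite{Gru,LLL}.

\begin{example}\label{e:b}
Let $A=A_{\aleph_0,\aleph_0}$ and $B=A_{\fb,\aleph_0}$, so that $A$ is separable and $d(B)\le\fb$. Choose functions $\varphi_\xi:\N\to\N$, $\xi<\fb$, that are not all eventually dominated by one function. On $W_{\fb,\aleph_0}=(\fb\times\N)\cup\{\ast\}$ put $g_n(\xi,j)=\varphi_\xi(n)$ for $j\le n$, and $g_n=0$ at all other points. Each $g_n$ is continuous.

Suppose that $g_n\le\varphi(n)$ on a neighbourhood $V$ of $\ast$, for all $n$. For each $\xi$, the set $V$ contains some $(\xi,j)$, and then $\varphi_\xi(n)\le\varphi(n)$ for all $n\ge j$. This is impossible. So (B) fails, and $\Delta_{A,B}$ is not a homeomorphism by Theorem~\ref{t:test}.

Together with Theorem~\ref{t:small}(ii), this shows that $\Delta$ is a homeomorphism for the pair $A_{\aleph_0,\aleph_0}$, $A_{\aleph_1,\aleph_0}$ if and only if $\fb>\aleph_1$. The latter statement is independent of ZFC.
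\end{example}

\begin{example}\label{e:aleph}
Let $A=A_{\aleph_0,\aleph_1}$ and $B=A_{\aleph_1,\aleph_0}$. Both have density at most $\aleph_1$, and $A$ is $\sigma$-unital. Let $(e_\xi)$ be the standard basis of $\ell^2(\aleph_1)$. Define a continuous map $F$ on $W_{\aleph_1,\aleph_0}$ by $F(\xi,j)=2^{-j}e_\xi$ and $F(\ast)=0$. For any neighbourhood $V$ of $\ast$, there is $j$ such that $(\xi,j)\in V$ for uncountably many $\xi$. So $F(V)$ is not totally bounded. By Theorem~\ref{t:test}, $\Delta_{A,B}$ is not a homeomorphism.
\end{example}

\begin{corollary}
Let $\kappa\le\lambda$ and $\kappa'\le\lambda'$ be infinite cardinals, with $\kappa\le\kappa'$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_{A,B}$ is a homeomorphism whenever $\ell(A)\le\kappa$, $d(A)\le\lambda$, $\ell(B)\le\kappa'$ and $d(B)\le\lambda'$,
\item[(ii)] either $\kappa'=\aleph_0$, or $\lambda=\aleph_0$ and $\kappa'<\fb$.
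\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{t:small} shows that (ii) implies (i). If (ii) fails, then $\kappa'\ge\fb$ or both $\kappa'$ and $\lambda$ are uncountable. Example~\ref{e:b} or Example~\ref{e:aleph}, respectively, shows that (i) fails.
\end{proof}

Finally, separability cannot be weakened to $\sigma$-unitality in Theorem~\ref{t:sep}.

\begin{example}
Let $W$ be the wedge of a sequence of copies of $[0,\omega_1]$, each based at $\omega_1$. Then $A=A_W$ is $\sigma$-unital, and $\ast$ has no compact neighbourhood in $W$. Take $B$ with $\Gl(B)=\Q$, which fails (B) by Example~\ref{e:rational}.

Let $f$ be $k$-continuous on $W\times\Q$. For each $y\in\Q$, the function $f(\cdot,y)$ is constant near $\omega_1$ in each copy of $[0,\omega_1]$. Since $\Q$ is countable, there is a single open neighbourhood $U$ of $\ast$ with $f(x,y)=f(\ast,y)$ on $U\times\Q$. So $f$ is continuous on $U\times\Q$. It is also continuous on the first countable open set $(W\setminus\{\ast\})\times\Q$. Hence $\Delta_{A,B}$ is a homeomorphism, although neither alternative of Theorem~\ref{t:sep} holds.
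\end{example}

\begin{thebibliography}{99}

\bibitem{Arch} R.~J. Archbold, \emph{On the centre of a tensor product of C$^{\ast}$-algebras}, J. London Math. Soc. (2) \textbf{10} (1975), 257--262.

\bibitem{BT} A.~D. Brooke-Taylor, \emph{Products of CW complexes}, arXiv:1710.05296.

\bibitem{DH} J. Dauns and K.~H. Hofmann, \emph{Representation of rings by sections}, Mem. Amer. Math. Soc. \textbf{83} (1968).

\bibitem{DK} B.~J. Day and G.~M. Kelly, \emph{On topological quotient maps preserved by pullbacks or products}, Proc. Cambridge Philos. Soc. \textbf{67} (1970), 553--558.

\bibitem{Dix} J. Dixmier, \emph{C$^{\ast}$-algebras}, North-Holland, 1977.

\bibitem{GR} S. Gabriyelyan and E. Reznichenko, \emph{Functions on products $X\times Y$ with applications to Ascoli spaces, $k_{\mathbb R}$-spaces and $s_{\mathbb R}$-spaces}, arXiv:2507.09670.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of continuous functions}, Van Nostrand, 1960.

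\bibitem{Gli} I. Glicksberg, \emph{Stone--\v{C}ech compactifications of products}, Trans. Amer. Math. Soc. \textbf{90} (1959), 369--382.

\bibitem{Gru} G. Gruenhage, \emph{$k$-spaces and products of closed images of metric spaces}, Proc. Amer. Math. Soc. \textbf{80} (1980), no.~3.

\bibitem{Hus} M. Hu\v{s}ek, \emph{Products of quotients and of $k'$-spaces}, Comment. Math. Univ. Carolinae \textbf{12} (1971), 61--68.

\bibitem{Ish} T. Ishii, \emph{On the Tychonoff functor and w-compactness}, Topology Appl. \textbf{11} (1980), 173--187.

\bibitem{Kan} E. Kaniuth, \emph{Minimal primal ideal spaces and norms of inner derivations of tensor products of C$^{\ast}$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 297--308.

\bibitem{LazT} A.~J. Lazar, \emph{The space of ideals in the minimal tensor product of C$^{\ast}$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 243--252.

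\bibitem{LazQ} A.~J. Lazar, \emph{Quotient spaces determined by algebras of continuous functions}, Israel J. Math. \textbf{179} (2010), 145--155.

\bibitem{LS} A.~J. Lazar and D.~W.~B. Somerset, \emph{Glimm spaces of separable C$^{\ast}$-algebras}, arXiv:1509.06140.

\bibitem{LLL} F. Lin, S. Lin and C. Liu, \emph{The $k_R$-property of free Abelian topological groups and products of sequential fans}, arXiv:1610.02522.

\bibitem{McC} D. McConnell, \emph{The Glimm space of the minimal tensor product of C$^{\ast}$-algebras}, arXiv:1212.3971. All references are to the arXiv text.

\bibitem{Mic} E. Michael, \emph{Local compactness and Cartesian products of quotient maps and $k$-spaces}, Ann. Inst. Fourier \textbf{18} (1968), no.~2, 281--286.

\bibitem{Oka} S. Oka, \emph{Tychonoff functor and product spaces}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 97--100.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

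\bibitem{Wul} A. Wulfsohn, \emph{Produit tensoriel de C$^{\ast}$-alg\`ebres}, Bull. Sci. Math. (2) \textbf{87} (1963), 13--27.

\end{thebibliography}
\end{document}
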